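\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\p{\partial}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathcal P}}
\newcommand\hJ{\widehat{J}}
\newcommand\hL{\widehat{L}}
\newcommand\hW{\widehat{W}}
\newcommand\hR{\widehat{R}}
\newcommand\hT{\widehat{T}}
\newcommand\hV{\widehat{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Cut-and-join operators from the dilaton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

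\begin{document}

\begin{abstract}
We give a short proof of Alexandrov's theorem that every generalized ancestor potential equals $\exp(\hbar\widehat W)\cdot 1$ for a cubic operator $\widehat W$ independent of $\hbar$. The theorem covers semi-simple cohomological field theories and topological recursion with simple, possibly irregular, ramification points. The proof substitutes the Virasoro constraints twice into the dilaton equation. It needs no Virasoro group, and it gives a closed formula for $\widehat W$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Givental decomposition formula}

Many partition functions of enumerative geometry are assembled from two blocks, the Kontsevich--Witten (KW) tau-function $\tau_1$ and the Br\'ezin--Gross--Witten (BGW) tau-function $\tau_0$:
\be\label{Z}
Z=\hR\,\hT\,\widehat{\Delta}\cdot\prod_{a=1}^N\tau_{\alpha_a}(\hbar,{\bf T}^a),\qquad \alpha_a\in\{0,1\}.
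\ee
The operator $\widehat\Delta$ rescales $\hbar$ in each factor, $\hT$ shifts the variables ${\bf T}^a=\{T^a_k\}_{k\geq0}$, and $\hR$ is a Givental operator; see Definition \ref{Def}. By the work of Givental \cite{Giv} and Teleman \cite{Tel}, partition functions of semi-simple cohomological field theories have this form with all $\alpha_a=1$. The corresponding decomposition for the Chekhov--Eynard--Orantin topological recursion \cite{EO} is due to Dunin-Barkowski, Orantin, Shadrin, and Spitz \cite{DOSS}. Chekhov and Norbury \cite{CN} extended it to irregular curves, where $\tau_0$ appears. Following Alexandrov \cite{A}, we call any function \eqref{Z} a \emph{generalized ancestor potential}.

\subsection{Main statement}

For $k\geq 0$ put
\be\label{J}
\hJ^a_{k+1}=(2k+1)!!\,\frac{\p}{\p T^a_k},\qquad \hJ^a_{-k}=\frac{T^a_k}{(2k-1)!!}.
\ee
We give a new proof of the main theorem of \cite{A}.

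\begin{theorem}[{\cite[Theorem 1]{A}}]\label{Main}
For every generalized ancestor potential $Z$ there is an operator
\be\label{form}
\hW=\sum_{\substack{i\leq j\leq k\\ i+j+k\geq0}}\ \sum_{a,b,c}A^{i,j,k}_{a,b,c}\,\hJ^a_i\hJ^b_j\hJ^c_k+\sum_{j\geq-1}\sum_a B^j_a\,\hJ^a_j,
\ee
with coefficients independent of ${\bf T}$ and $\hbar$, such that
\be\label{exp}
Z=\exp\big(\hbar\hW\big)\cdot1.
\ee
\end{theorem}

Our \emph{cut-and-join operator} $\hW$ is given by \eqref{W1} and \eqref{WN}. Such an operator is not unique. In Section \ref{S4} we check that the same argument proves \eqref{exp} for the particular operator of \cite{A}. Expanding \eqref{exp} in $\hbar$ gives the algebraic topological recursion.

\begin{corollary}[\cite{A}]
If $Z=\sum_{p\geq0}Z^{(p)}\hbar^p$, then $Z^{(0)}=1$ and $pZ^{(p)}=\hW\cdot Z^{(p-1)}$ for $p\geq1$.
\end{corollary}

The difficulty of the theorem lies in the translation. For $\tau_0$ and $\tau_1$ the statement goes back to \cite{KSS,KS2}, but $\hT$ depends on $\hbar$, so conjugating by it destroys the form of the equation $\p_\hbar\tau=\hW\cdot\tau$. In \cite{A}, as in \cite{AWP}, this is overcome by a lemma from \cite{H3}: on $\tau_\alpha$, a translation acts as a certain element $\hV$ of the Virasoro group, which does not depend on $\hbar$. One constructs $\hV$ from a formal change of coordinate and conjugates the operators of \cite{KSS,KS2} by it. The second derivation, in \cite[Section 6.3]{A}, rests on the same lemma, since its deformed dimension constraint is obtained by conjugation with $\hV$.

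We replace this construction by one division of power series. A translated tau-function $Y$ satisfies Virasoro constraints and a dilaton equation governed by a single series $\Phi(z)$. In the notation of Section \ref{S2} they read
\[
\hJ[v\Phi']\cdot Y=\hbar\,\hL[v]\cdot Y,\qquad \hJ[\Phi]\cdot Y=\hbar\,(\hbar\p_\hbar+\mathrm{const})\,Y.
\]
For $v=\Phi/\Phi'$ the left-hand sides agree, and this expresses $\hbar\p_\hbar Y$ through a quadratic operator. Each term of that operator ends with a derivative. The first equation turns this derivative into $\hbar$ times another quadratic operator, and the result is the cubic equation for $\p_\hbar Y$. Neither the lemma of \cite{H3} nor the cut-and-join formulas of \cite{KSS,KS2} are used; both come out as consequences.

The separate ingredients are known. The dilaton equation in terms of $\Phi$ is standard in topological recursion \cite{EO}. Dividing the translated constraints by $\Phi'$ is the usual passage from Virasoro constraints to that recursion, or to an Airy structure \cite{KonS}; see \cite{MS,LX}, \cite[Section 2.1]{KN}, and the recent paper \cite{XZ}. Trading a derivative for a quadratic operator is Alexandrov's device \cite{KSS}, \cite[Section 6.3]{A}, and the final conjugation by $\hR$ is also his. Our contribution is the use of the dilaton equation together with the constraint for $v=\Phi/\Phi'$, which removes the Virasoro group from the proof, and the resulting formula \eqref{W1}.

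\subsection{Conventions}

We keep the normalization of ${\bf T}$ and $\hbar$ from \cite{A}, with $(-1)!!=1$, but we include the constant $1/8$ in $\hL_0$. The polynomial ring $\PP=\CC[{\bf T}]$ is graded by $\deg T^a_k=2k+1$, so that $\deg\hJ^a_k=1-2k$. Infinite sums of operators on $\PP$ are \emph{locally finite}: each polynomial is annihilated by all but finitely many terms. Operators on $\PP$ act on $\PP[\![\hbar]\!]$ coefficientwise. A prime denotes $\p/\p z$.

\subsection*{Organization of the paper}

Section \ref{S2} states the classical facts about $\tau_0$ and $\tau_1$ on which we rely. Section \ref{S3} contains the proof of Theorem \ref{Main}. Section \ref{S4}, which that proof does not use, treats the operator of \cite{A}.

\section{Virasoro constraints for KW and BGW tau-functions}\label{S2}

In this section, we recall two properties of the functions $\tau_\alpha$, $\alpha\in\{0,1\}$. There is one set of variables, so we drop the index $a$. We write
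\[
d=2\alpha+1.
\]

\subsection{Heisenberg and Virasoro operators}

For $m\geq-1$ let
\be\label{L}
\hL_m=\frac12\sum_{i+j=m+1}{:}\hJ_i\hJ_j{:}+\frac{\delta_{m,0}}{8},
\ee
where the normal ordering moves derivatives to the right. Then $\deg\hL_m=-2m$, and $\hL_0-\frac18$ multiplies a homogeneous polynomial by its degree. We label linear combinations of these operators by odd formal Laurent series:
\[
\hJ\Big[\sum_k g_kz^{2k-1}\Big]=\sum_k g_k\hJ_k,\qquad
\hL\Big[\sum_{m\geq-1}v_mz^{2m+1}\Big]=\sum_{m\geq-1}v_m\hL_m.
\]
If $g\in z\CC[\![z^2]\!]$, then $\hJ[g]$ is a vector field with constant coefficients. From $[\hJ_k,\hJ_l]=(2k-1)\delta_{k+l,1}$ we get $[\hJ_k,\hL_m]=(2k-1)\hJ_{k+m}$, that is,
\be\label{comm}
\big[\hJ[g],\hL[v]\big]=\hJ[vg'].
\ee

\subsection{Virasoro constraints and dilaton equation}

The following is the only external input to the proof of Theorem \ref{Main}. See \cite{Kon,DVV,FKN} for $\alpha=1$ and \cite{GN,KS2} for $\alpha=0$.

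\begin{theorem}\label{Input}
We have $\tau_\alpha=1+\sum_{p\geq1}\hbar^p\tau_\alpha^{(p)}$, where $\tau_\alpha^{(p)}\in\PP$ is homogeneous of degree $dp$. Moreover,
\be\label{Vir}
\hJ_{m+\alpha+1}\cdot\tau_\alpha=\hbar\,\hL_m\cdot\tau_\alpha,\qquad m\geq-\alpha.
\ee
\end{theorem}

By homogeneity, the case $m=0$ is the \emph{dilaton equation}
\be\label{Dil}
\hJ_{\alpha+1}\cdot\tau_\alpha=\hbar\Big(d\,\hbar\p_\hbar+\frac18\Big)\tau_\alpha.
\ee

\section{Cut-and-join operators}\label{S3}

In this section, we prove Theorem \ref{Main}. We first treat one rescaled and translated tau-function, and then take the product and apply $\hR$.

\subsection{Generalized ancestor potentials}

For each $a=1,\dots,N$ choose $\alpha_a\in\{0,1\}$, a number $\Delta_a\in\CC$ with a square root $\sqrt{\Delta_a}$, and numbers $\Delta T^a_k\in\CC$ for $k>\alpha_a$. Choose also arbitrary $N\times N$ matrices $r_k$, $k\geq1$; no symplectic condition is imposed.

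\begin{definition}[\cite{A}]\label{Def}
The generalized ancestor potential of these data is the function \eqref{Z}, where $\widehat\Delta$ replaces $\hbar$ by $\hbar\sqrt{\Delta_a}$ in the $a$th factor,
\[
\hT=\exp\Big(\frac1\hbar\sum_a\sum_{k>\alpha_a}\Delta T^a_k\frac{\p}{\p T^a_k}\Big),
\]
and $\hR=\exp(\widehat r\,)$ with
\[
\widehat r=\sum_{k\geq1}\sum_{a,b}(r_k)^b_a\bigg(\sum_{j\geq0}T^a_j\frac{\p}{\p T^b_{k+j}}+\frac12\sum_{j=0}^{k-1}(-1)^{j+1}\frac{\p^2}{\p T^a_j\,\p T^b_{k-j-1}}\bigg).
\]
\end{definition}

Thus $Z=\hR\cdot\prod_aY_a$, where $Y_a=\hT\cdot\tau_{\alpha_a}(\hbar\sqrt{\Delta_a},{\bf T}^a)$. Since $\widehat r$ lowers the degree, $\hR$ is a well defined invertible operator on $\PP$, and $\hR\cdot1=1$.

\subsection{Translations}

Consider one factor $Y=Y_a$ with $\Delta_a\neq0$, and drop the index $a$. Put
\be\label{Phi}
\Phi_0=\frac{z^d}{d\sqrt\Delta},\qquad t=\sum_{k>\alpha}\frac{\Delta T_k}{(2k+1)!!}\,z^{2k+1},\qquad \Phi=\Phi_0-t,
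\ee
so that $\hT=\exp(\hJ[t]/\hbar)$.

\begin{lemma}\label{Trans}
The series $Y$ belongs to $1+\hbar\PP[\![\hbar]\!]$ and satisfies
\begin{align}
\hJ[v\Phi']\cdot Y&=\hbar\,\hL[v]\cdot Y\qquad\text{for all } v\in z^{1-2\alpha}\CC[\![z^2]\!],\label{VirY}\\
\hJ[\Phi]\cdot Y&=\hbar\Big(\hbar\p_\hbar+\frac1{8d}\Big)Y.\label{DilY}
\end{align}
\end{lemma}

\begin{proof}
The shifted variables have degree at least $d+2$, so a monomial of $\tau_\alpha^{(p)}$ has at most $dp/(d+2)$ shifted factors. Hence $\hT\cdot\hbar^p\tau_\alpha^{(p)}$ has order at least $2p/(d+2)$ in $\hbar$. This proves the first claim and allows us to apply $\hT$ term by term.

For $t=0$, equations \eqref{VirY} and \eqref{DilY} are \eqref{Vir} and \eqref{Dil} with $\hbar$ rescaled. Apply $\hT$ to these two equations. It commutes with the constant vector fields $\hJ[v\Phi_0']$ and $\hJ[\Phi_0]$ on the left. On the right we use
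\[
\hT\,\hL[v]\,\hT^{-1}=\hL[v]+\frac1\hbar\hJ[vt'],\qquad
\hT\,\hbar\p_\hbar\,\hT^{-1}=\hbar\p_\hbar+\frac1\hbar\hJ[t].
\]
The first identity follows from \eqref{comm}, because $\hJ[vt']$ is again a constant vector field. The second is the chain rule. Moving the two new terms to the left replaces $\Phi_0$ by $\Phi_0-t$.
\end{proof}

\subsection{From the dilaton equation to the cut-and-join equation}

The series $\Phi'$ is $z^{2\alpha}$ times a unit of $\CC[\![z^2]\!]$. Therefore we may take $v=g/\Phi'$ in \eqref{VirY}:
\be\label{rule}
\hJ[g]\cdot Y=\hbar\,\hL[g/\Phi']\cdot Y\qquad\text{for all } g\in z\CC[\![z^2]\!].
\ee
Write $\Phi/\Phi'=\sum_{m\geq0}\xi_mz^{2m+1}$, and note that $\xi_0=1/d$. Let $\epsilon_i=1$ for $i\leq0$ and $\epsilon_i=\frac12$ for $i>0$.

\begin{proposition}\label{One}
We have $\p_\hbar Y=\hW_\Phi\cdot Y$, where
\be\label{W1}
\hW_\Phi=\sum_{j\geq1}\ \sum_{i\geq1-j}\epsilon_i\,\xi_{i+j-1}\,\hJ_i\,\hL\big[z^{2j-1}/\Phi'\big].
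\ee
\end{proposition}

\begin{proof}
Comparing \eqref{DilY} with \eqref{rule} for $g=\Phi$, we get
\be\label{Euler}
\hbar\p_\hbar Y=\Big(\hL[\Phi/\Phi']-\frac1{8d}\Big)\cdot Y.
\ee
The constant cancels that of $\xi_0\hL_0$. In each remaining term ${:}\hJ_i\hJ_j{:}$ we have $i+j\geq1$, so at least one index is positive. Hence
\[
\hbar\p_\hbar Y=\sum_{j\geq1}\ \sum_{i\geq1-j}\epsilon_i\,\xi_{i+j-1}\,\hJ_i\hJ_j\cdot Y.
\]
Now replace $\hJ_j\cdot Y$ using \eqref{rule} with $g=z^{2j-1}$, and divide by $\hbar$.
\end{proof}

The terms of \eqref{W1} are multiples of $\hJ_i\hL_m$ with $m\geq j-1-\alpha$ and $i\geq1-j$. Their degree $1-2(i+m)$ is at most $d\leq3$. On a given polynomial only finitely many $m$ contribute, hence finitely many $j$, and then finitely many $i$. So the sum is locally finite.

\subsection{Givental operator conjugation}

The next lemma lets us recognize the form \eqref{form} without reordering infinite sums.

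\begin{lemma}\label{Shape}
A linear operator $\widehat A$ on $\PP$ has the form \eqref{form} if
\begin{enumerate}
\item[(i)] it raises the degree by at most $3$;
\item[(ii)] it anticommutes with the substitution ${\bf T}\mapsto-{\bf T}$;
\item[(iii)] its iterated commutator with any four of the operators $\hJ^a_k$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Any linear operator on $\PP$ has a unique expansion $\widehat A=\sum_\beta p_\beta\p^\beta$ over multi-indices, with $p_\beta\in\PP$. The coefficients are determined by the recursion
\[
\beta!\,p_\beta=\widehat A\cdot{\bf T}^\beta-\sum_{\gamma<\beta}p_\gamma\,\p^\gamma{\bf T}^\beta.
\]
By (i) and this recursion, every monomial of the expansion has degree at most $3$. Up to nonzero factors, the commutators with the $\hJ^a_k$ differentiate the expansion with respect to the symbols $T^a_l$ and $\p/\p T^a_l$. So by (iii) every monomial has at most three factors, and by (ii) it has one or three. Finally, $\deg\hJ^a_i\hJ^b_j\hJ^c_k=3-2(i+j+k)$ and $\deg\hJ^a_j=1-2j$, which gives the ranges in \eqref{form}.
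\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $\Delta_a\neq0$, let $\hW^a$ be the operator \eqref{W1} for $Y_a$, acting in the variables ${\bf T}^a$. If $\Delta_a=0$, then $Y_a=1$ and we put $\hW^a=0$. Define
\be\label{WN}
\hW=\hR\,\Big(\sum_{a=1}^N\hW^a\Big)\,\hR^{-1}.
\ee
Since $\hR$ is independent of $\hbar$, Proposition \ref{One} and the Leibniz rule give $\p_\hbar Z=\hW\cdot Z$. Also $Z|_{\hbar=0}=\hR\cdot1=1$. Comparing powers of $\hbar$ yields \eqref{exp}.

It remains to check (i)--(iii). They hold for $\sum_a\hW^a$, because they hold for each of its terms. The operators $\hR^{\pm1}$ do not raise the degree and commute with ${\bf T}\mapsto-{\bf T}$, so (i) and (ii) hold for $\hW$. The commutator $[\widehat r,\hJ^a_k]$ is a linear combination of the $\hJ^b_l$ with $l>k$. Hence $\hR^{-1}\hJ^a_k\hR$ is a locally finite linear combination of the $\hJ^b_l$ with $l\geq k$, and (iii) holds for $\hW$ too.
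\end{proof}

\begin{remark}
If all $\alpha_a=0$, the bound $3$ on the degree improves to $1$. Then only terms with $i+j+k\geq1$ occur in the first sum of \eqref{form}, and only terms with $j\geq0$ in the second, as observed in \cite{A}.
\end{remark}

\begin{remark}\label{Ex}
For $\Delta=1$ and $t=0$ we have $\Phi/\Phi'=z/d$, and \eqref{W1} becomes the operator of \cite{KSS,KS2},
\be\label{Walpha}
\hW_\alpha=\frac1d\sum_{j\geq1}\hJ_{1-j}\hL_{j-1-\alpha}.
\ee
For an example with a translation, take $\alpha=1$, $\Delta=1$ and $\Delta T_2=\sigma$. Then $1/\Phi'=z^{-2}+\sigma/3+\dots$ and $\xi_1=2\sigma/45$, so
\[
\hW_\Phi\cdot1=\frac{T_0^3}{6}+\frac{T_1}{24}+\Big(\frac1{72}+\frac1{45}+\frac1{180}\Big)\sigma T_0.
\]
The bracket equals $1/24=\int_{\overline{\mathcal M}_{1,2}}\psi_2^2$, as it should.
\end{remark}

\section{Comparison with Alexandrov's operator}\label{S4}

In this section, we show that the operator of \cite{A} results from the same substitution, applied to another way of writing the right-hand side of \eqref{Euler}. The Virasoro group appears here only because it is part of the definition of that operator.

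Consider again one factor with $\Delta\neq0$. Define $f\in z+z^3\CC[\![z^2]\!]$ and $\chi\in z^3\CC[\![z^2]\!]$ by $\Phi=\Phi_0(f)$ and $f=\exp(-\chi\p_z)\cdot z$, and put
\[
\hV=\exp\hL[\chi],\qquad \hW_V=\sqrt\Delta\;\hV\,\hW_\alpha\hV^{-1}.
\]
For $\Delta=0$ put $\hW_V=0$. The operator constructed in \cite[Section 5]{A} is \eqref{WN} with each $\hW^a$ replaced by the corresponding $\hW_V$.

\begin{proposition}
Formula \eqref{exp} also holds for this operator.
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{Main}, it suffices to show that $\p_\hbar Y=\hW_V\cdot Y$ when $\Delta\neq0$. We use \eqref{comm} and the Virasoro relations $[\hL_k,\hL_m]=2(k-m)\hL_{k+m}$, $k,m\geq-1$, in which the central term is absorbed by the constant in \eqref{L}. They say that the commutator with $\hL[\chi]$ acts on $\hJ[g]$ and $\hL[v]$ as $-\chi\p_z$ acts on the function $g$ and on the vector field $v\p_z$. Exponentiating, we get
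\[
\hV\hJ[g]\hV^{-1}=\hJ[g(f)],\qquad \hV\hL[v]\hV^{-1}=\hL[v(f)/f'].
\]
Conjugate the identities $\hL_0-\frac18=\sum_{j\geq1}\hJ_{1-j}\hJ_j$ and \eqref{Walpha} by $\hV$. Since $\Phi'=f^{2\alpha}f'/\sqrt\Delta$ and $\Phi/\Phi'=\frac1d\,f/f'$, the results are
\begin{align*}
\hL[\Phi/\Phi']-\frac1{8d}&=\frac1d\sum_{j\geq1}\hJ[f^{1-2j}]\,\hJ[f^{2j-1}],\\
\hW_V&=\frac1d\sum_{j\geq1}\hJ[f^{1-2j}]\,\hL[f^{2j-1}/\Phi'].
\end{align*}
Now \eqref{Euler}, together with \eqref{rule} for $g=f^{2j-1}$, gives $\p_\hbar Y=\hW_V\cdot Y$.
\end{proof}

\begin{remark}
Since $\hV\cdot1=1$, this and Remark \ref{Ex} give
\[
\hT\cdot\tau_\alpha(\hbar\sqrt\Delta,{\bf T})=\exp(\hbar\hW_V)\cdot1=\hV\cdot\tau_\alpha(\hbar\sqrt\Delta,{\bf T}).
\]
This is the lemma of \cite{H3} from which the proof in \cite{A} starts.
\end{remark}

\end{document}
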